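# Symmetric layer-rainbow hypercubes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahmanian determined the orders of symmetric layer-rainbow Latin cubes in dimension 3. We treat every dimension $d$. For $n\ge d(d-1)$, a symmetric layer-rainbow hypercube of order $n$ exists if and only if $n\equiv 0,-1,\dots,-\lfloor d/2\rfloor \pmod d$. The true threshold for this criterion is $(0.774\ldots+o(1))d^2$. We also give explicit inequalities that decide existence for all but finitely many pairs $(n,d)$, and we list all orders for $d=4$ and $d=5$.

## 1. Introduction

A *layer* of $[n]^d$ is obtained by fixing one coordinate. A colouring $\chi$ of $[n]^d$ with $n^{d-1}$ colours is *layer-rainbow* if every layer contains every colour exactly once.

Let $v_1,\dots,v_k$ be the distinct entries of a cell $x$, in order of first appearance. Define $\rho(x)$ by replacing every $v_i$ by $v_{i+1}$, with indices modulo $k$. An **$(n,d)$-cube** is a layer-rainbow colouring with $\chi\circ\rho=\chi$. For $d=2$ this is a symmetric Latin square. For $d=3$ the condition is exactly Bahmanian's: for distinct $i,j,l$,
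$$\chi_{ijl}=\chi_{jli},\qquad \chi_{iij}=\chi_{jji},\qquad \chi_{iji}=\chi_{jij},\qquad \chi_{ijj}=\chi_{jii}.$$

### Previous results

Bahmanian [1] proved that an $(n,3)$-cube exists if and only if $n=1$, or $n\equiv0,2\pmod 3$ and $n\ne3$. He later determined when one such cube embeds in another [2]. I know of no earlier result for $d\ge4$.

The problem is a one-factorization problem for a non-uniform complete multi-hypergraph. Baranyai's method [4] reduces such problems to integer systems (see [3, 5, 9]), but does not decide whether these systems are solvable. With all multiplicities equal to one, Brouwer and Tijdeman [5] settled the edge sizes $1,\dots,d$; see also He, Huang and Ma [9]. Gao and Li [8] recently settled every fixed set of edge sizes for large $n$. Other multiplicity versions are studied in [10]. In our problem the multiplicities are weighted Stirling numbers, and $d$ may grow with $n$.

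### New results

Throughout, $d\ge3$, $S(d,k)$ is the Stirling number of the second kind, and $y_+=\max(y,0)$. Put
$$t=\lceil n/d\rceil,\qquad D=td-n,\qquad s=\sum_{i=1}^n i^{d-1}-tn^{d-1},$$
$$a_j=(d-j-1)!\,S(d,d-j)\binom n{d-j}\quad(0\le j<d),$$
and $a_j=0$ otherwise. Thus $D$ is the least nonnegative residue of $-n$ modulo $d$.

**Theorem 1.** If $n\ge d(d-1)$, then an $(n,d)$-cube exists if and only if $D\le d/2$.

**Theorem 2.** For all but finitely many pairs $(n,d)$ with $n,d\ge3$, an $(n,d)$-cube exists if and only if $n>2d$ and the following two conditions hold.

**(A)** For every integer $\ell$ with $D/t\le\ell<(D+d)/(t+1)$, writing $C_\ell=D+d-(t+1)\ell$,
$$C_\ell\, s\le\sum_j a_j\min\{(j-\ell)_+,\,C_\ell\}.$$

**(B)** $\displaystyle\sum_{j>D}a_j\le\Big\lceil\frac d{D+1}\Big\rceil s$.

Conditions (A) and (B) are necessary without exception.

**Theorem 3.** Let $n_0(d)$ be the least integer such that the criterion $D\le d/2$ is correct for all $n\ge n_0(d)$. Then
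$$\lim_{d\to\infty}\frac{n_0(d)}{d^2}=\frac1{2\lambda_*}=0.774\ldots,$$
where $\lambda_*$ is the root of $8\lambda e^{-\lambda}=(1+\lambda)^2$ in $[0.5,\,0.66]$.

**Corollary 4.**

- An $(n,4)$-cube exists if and only if $n\in\{1,2,6\}$, or $n\ge10$ and $n\not\equiv1\pmod4$.
- An $(n,5)$-cube exists if and only if $n\in\{1,2,13\}$, or $n\ge18$ and $n\equiv0,3,4\pmod5$.

The theorem of [1] is the case $d=3$ of Theorem 1, together with the orders $n\le5$. Theorem 2 determines all orders in every sufficiently large dimension. Its finite exceptional set contains $(5,3)$, $(6,3)$ and $(6,4)$; I do not determine that set.

## 2. Reduction and necessary conditions

A cell with $k$ distinct entries has a $\rho$-orbit of size $k$. This orbit meets the layer $x_p=v$ once if $v$ is one of these entries, and misses it otherwise. Each $k$-subset of $[n]$ is the entry set of $(k-1)!\,S(d,k)$ orbits. So, as in [1] for $d=3$, an $(n,d)$-cube is a partition of the multi-hypergraph
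$$\bigcup_k (k-1)!\,S(d,k)\binom{[n]}k$$
into $N:=n^{d-1}$ one-factors, that is, partitions of $[n]$.

We use the following form of Baranyai's theorem ([3, Theorem 3.1], with all degrees equal to 1).

> A multi-hypergraph $\bigcup_k\lambda_k\binom{[n]}k$ has a one-factorization if and only if the multiset of the sizes of its edges can be partitioned into groups with sum $n$.

Regard an edge of size $d-j$ as an *item* of *value* $j$. There are $a_j$ such items. Each orbit has exactly one cell whose first entry is its largest entry. Hence
$$M:=\sum_j a_j=\sum_{i=1}^n i^{d-1}=tN+s,\qquad \sum_j ja_j=dM-n^d=DN+ds. \tag{1}$$
A one-factor consists of $t+i$ items of total value $D+id$, for some $i\ge0$. In a one-factorization these numbers $i$ sum to $s$.

A *short bin* has $t$ slots and target $D$. A *long bin* has $t+1$ slots and target $D+d$. To *fill* a bin is to put one item in each slot so that the values sum to the target. By (1), **a cube exists if $0\le s\le N$ and we can fill $s$ long and $N-s$ short bins.**

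This is an integer relative of complete mixability [13], and (A) is analogous to the dual bounds of Embrechts and Puccetti [6].

**Necessity of (A).** Put $C=C_\ell$, so that $0<C\le d-\ell$. Consider a factor with $t+i$ items, of which $m$ have value at least $\ell+C$. If $m<i$, the sum of $j-\ell$ over its other items is at least
$$D+id-(t+i)\ell-m(d-\ell)=C+(i-m-1)(d-\ell)\ge(i-m)C.$$
So the factor contributes at least $iC$ to the right side of (A). This is also clear when $m\ge i$. Now sum over the factors.

**Necessity of (B).** A factor with $t+i$ items has at most $\lfloor (D+id)/(D+1)\rfloor\le i\lceil d/(D+1)\rceil$ items of value greater than $D$. Sum over the factors.

**Two estimates.** Put $\theta=s/N$ and $T=\sum_{j>D}a_j$. The trapezoid rule for $f(x)=x^{d-1}$ has error $\Gamma=\frac12\int_0^n\{x\}(1-\{x\})f''(x)\,dx$, and $f''$ is nondecreasing. Therefore
$$s=\Big(\frac12-\frac Dd\Big)N+\Gamma,\qquad \frac{(d-1)(n-1)^{d-2}}{12}\le\Gamma\le\frac{(d-1)n^{d-2}}8. \tag{2}$$
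In particular, $s<N$ when $n\ge d$. Since (B) implies $s\ge0$, it also implies
$$D\le \frac d2+\frac{d(d-1)}{8n}. \tag{3}$$

A partition of $[d]$ into $k$ parts has at least $d-k$ refinements with $k+1$ parts. Hence $(d-k)S(d,k)\le\binom{k+1}2S(d,k+1)$. For $n\ge d$ and $1\le j<d$, this gives
$$\frac{a_j}{a_{j-1}}\le r(j):=\frac{(d-j+1)^2}{2j(n-d+j)}. \tag{4}$$
The function $r$ is decreasing on $[1,d]$.

## 3. Proofs of Theorem 1 and Corollary 4

Let $n\ge d(d-1)$. Necessity follows from (3). Assume $D\le d/2$. Then $0\le s<N$ and $D\le t$.

By (4), $a_j\le a_{j-1}/(2j)$ for $j\ge2$. Writing $(n)_k$ for the falling factorial, we have
$$a_j\le\frac{a_1}{2^{j-1}j!}\ \ (j\ge1),\qquad \sum_{j\ge2}(j-1)a_j<a_1,\qquad \frac{a_1}N=\frac d2\,\frac{(n)_{d-1}}{n^{d-1}}\ge\frac{d+2}4. \tag{5}$$
Also $a_2=d(d-1)(3d-5)(n)_{d-2}/24$.

Put $C=D+d-t-1$. We claim that $Cs\le a_2$, and may assume $C>0$. If $t=d-1$, then $D=C=0$. So $u:=t+1-d\ge1$, and $C=D-u$. By (2),
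$$C\theta\le\frac{(D-u)(d/2+1/8-D)}d\le\frac{(d/2+1/8-u)^2}{4d}\le\frac{(d-7/4)^2}{16t}.$$
The last step holds because $(d-1+u)(d/2+1/8-u)^2$ decreases on $1\le u\le d/2$. On the other hand, $(n)_{d-2}\ge n^{d-2}/2$ and $n\le td$ give $a_2/N\ge(d-1)(d-5/3)/(16t)$. This proves the claim.

Now pack the items as follows.

1. Put the $s$ largest items of value at least 2 (all of them, if there are fewer) into distinct long bins.
2. Add 2s to each long bin until its items satisfy $\sum(j-1)\ge C$. There are enough 2s by the claim. The sum in such a bin is then at most $\max(d-1,2C)\le D+d$.
3. Take the remaining items of value at least 2 in nonincreasing order. Put each into any bin whose target it does not cause to be exceeded.

Suppose step 3 succeeds. By (1), the 1s bring all bins exactly to their targets. A short bin then has at most $D\le t$ items, and a long bin has $D+d-\sum(j-1)\le t+1$ items. By (1), the 0s fill the remaining slots.

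Suppose instead that an item of value $y\ge2$ cannot be placed. Every bin then has room at most $y-1$, while the total room exceeds $a_1$. Every long bin contains an item of value at least $y$. If $y\le D$, so does every short bin, and the total room is at most $\sum_{j\ge2}(j-1)a_j<a_1$, a contradiction.

Hence $y>D$. From $(d+2)/4\le a_1/N<y-1$ we get $y\ge3$ and $d\le4y-7$. Moreover,
$$s<\sum_{j\ge y}a_j\le\tfrac87a_y. \tag{6}$$

If $D<d/2$, then (2), (5) and (6) give
$$\frac1{2(4y-7)}\le\frac1{2d}\le\theta<\frac87\cdot\frac{y-1}{2^{y-1}y!},$$
which is false for every $y\ge3$.

If $D=d/2$ and $d=4$, then $s\ge(n-1)^2/4\ge n=a_3$, contradicting (6). If $D=d/2$ and $d\ge6$, then $(n)_{d-2}\le(n-1)^{d-2}$, so $a_2\le d(3d-5)s/2$ by (2). Since $y\ge d/2+1$,
$$\tfrac87a_y\le\frac{4d(3d-5)}{7\cdot(6\cdot8\cdots(d+2))}\,s\le s,$$
again contradicting (6). This proves Theorem 1. ∎

**Proof of Corollary 4.** Orders 1 and 2 always occur. For any $d\ge3$, orders $3\le n\le d+1$ do not occur. Indeed, each edge of size $n-1$ needs its own singleton, and there are more than $n$ such edges.

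For $d=4,5$, Theorem 1 and (3) now leave thirteen pairs. Seven of them violate (A):

| $(n,d)$ | $\ell$ | left side | right side |
|---|---|---|---|
| (7,4) | 1 | 196 | 161 |
| (8,4) | 1 | 272 | 204 |
| (8,5) | 2 | 580 | 428 |
| (9,5) | 1 | 6633 | 5307 |
| (10,5) | 1 | 10666 | 7370 |
| (14,5) | 1 | 24878 | 20958 |
| (15,5) | 1 | 26437 | 24340 |

The other six have the following groupings. For example, $90[42]$ means 90 groups with edge sizes 4 and 2.

| $(n,d)$ | groups |
|---|---|
| (6,4) | 90[42], 117[33], 6[321], 3[222] |
| (10,4) | 285[442], 690[433], 10[3331], 15[3322] |
| (11,4) | 968[443], 11[4331], 33[4322], 319[3332] |
| (13,5) | 5915[553], 19058[544], 13[4441], 1170[4432], 2405[4333] |
| (18,5) | 20544[5553], 71991[5544], 18[54441], 2295[44442], 10128[44433] |
| (19,5) | 88939[5554], 19[55441], 2565[54442], 9652[54433], 29146[44443] |

This proves the corollary. ∎

## 4. Orders at most $2d$

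Let $n>d$, and let $d-J$ be the number of distinct entries of a uniformly random cell. Then
$$p_j:=\mathbb P(J=j)=(d-j)a_j/n^d.$$
By Vatutin and Mikhailov [12], the generating polynomial of this occupancy distribution has only real zeros. So $J$ is distributed as a sum of at most $d$ independent Bernoulli variables.

**Lemma 5.** For large $d$, there is no $(n,d)$-cube with $3\le n\le2d$.

*Proof.* Orders $3\le n\le d+1$ were excluded above. Suppose that cubes exist along a sequence with $d\to\infty$, $d<n\le2d$ and $n/d\to\gamma\in[1,2]$.

Let $m_k=a_{d-k}$ count the edges of size $k$, so that $km_k=\binom nk d!\,[z^d](e^z-1)^k$. Suppose $k/d\to u\in(0,1)$, and let $R>0$ solve $u=(1-e^{-R})/R$. The saddle-point estimate for large powers [7, §VIII.8] gives $d^{-1}\log(m_k/n^d)\to-\Phi(u)$, where
$$\Phi(u)=u\log\frac u\gamma+(\gamma-u)\log\frac{\gamma-u}\gamma+1+\log(\gamma R)-u\log(e^R-1).$$
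This function is real analytic on $(0,1)$, with
$$\Phi'(u)=\log\frac u{\gamma-u}-\log(e^R-1).$$
Thus $\Phi'$ is strictly increasing and tends to $+\infty$ as $u\to1$. Both $\Phi$ and $\Phi'$ vanish at $u_0=\gamma(1-e^{-1/\gamma})$, and $u_0>\gamma/3$.

A factor either has exactly two edges or contains an edge of size at most $n/3$. Since $\mathbb E(d-J)/d\to u_0$, Hoeffding's inequality gives a constant $c>0$ with
$$|m_k-m_{n-k}|\le n\sum_{i\le n/3}m_i\le e^{-cd}n^d.$$
For $u$ near $u_0$ we have $\Phi(u)<c$, and therefore $m_k\sim m_{n-k}$. It follows that $u_0\in(\gamma-1,1)$ and that $\Phi(u)=\Phi(\gamma-u)$ near $u_0$. By analyticity, this identity holds throughout $(\gamma-1,1)$.

Since $\Phi'$ has only one zero, $u_0=\gamma/2$, and so $\gamma=1/\log2$. Now let $u\to1$ in $\Phi'(u)=-\Phi'(\gamma-u)$. The left side is unbounded and the right side is bounded, a contradiction. ∎

## 5. Three packing lemmas

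### Filling level by level

Consider any multiset of nonnegative integer items, with multiplicities $a_j$. Take bins $b$ with $t_b\ge1$ slots and integer targets $D_b$, and let $L\ge\max_b D_b/t_b$ be an integer.

Some bins initially hold one item, called a *seed*. Let $z_b$ be its value, with $z_b=0$ if there is no seed. Let $Y$ be the largest value of a non-seed. Assume that every seed has value at least $\max(L,Y)$.

**Lemma 6.** Let $0\le\ell_0\le L$. Suppose that for every integer $\ell$ with $\ell_0\le\ell<L$,
$$\sum_b\max\{(z_b-\ell)_+,\,D_b-\ell t_b\}\le\sum_j(j-\ell)_+a_j, \tag{F1}$$
$$(\text{number of bins})\cdot(Y-\ell-1)\le a_{\ell+1}. \tag{F2}$$
Then items can be added so that, for $\ell=\ell_0$, every bin satisfies one of the following.

- **(α)** Nothing was added to it, and $(z_b-\ell)_+\ge D_b-\ell t_b$.
- **(β)** It has at most $t_b$ items, all of value greater than $\ell$, and they satisfy $\sum(j-\ell)=D_b-\ell t_b$.

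*Proof.* We use downward induction on $\ell$. At level $L$, every bin satisfies (α).

Assume the statement at level $\ell+1$. Give an item of value $j$ the weight $(j-\ell)_+$, and give bin $b$ the capacity $D_b-\ell t_b$. A bin satisfying (β) at level $\ell+1$ is within its capacity. So the bins over capacity satisfy (α) at level $\ell$, and we leave them alone.

To the other bins, add unused items of value at least $\ell+2$ as long as any fits within a capacity. Then bring these bins to capacity with items of value $\ell+1$.

There are enough of the latter. If all items of value at least $\ell+2$ have been placed, this is (F1). Otherwise $Y\ge\ell+2$, no item of value $\ell+1$ has yet been used, and each bin lacks at most $Y-\ell-1$. Then (F2) applies.

Each of these bins now has $\sum(j-\ell)=D_b-\ell t_b$. By induction it also has $\sum(j-\ell-1)\ge D_b-(\ell+1)t_b$. Subtracting shows that it has at most $t_b$ items. ∎

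**Remark.** Suppose the bins are our $s$ long bins and any number of short bins, with all seeds in long bins. For $\ell$ in the range of (A), the left side of (F1) is at most $C_\ell s+\sum_j(j-\ell-C_\ell)_+a_j$. So (A) implies (F1).

### Very few long bins

**Lemma 7.** Let $d$ be large and $n>2d$. Suppose that (B) holds, that $s<T<N/d$, and that $a_i\ge tT$ for $0\le i\le d/t+1$. Then the long bins can be filled using all items of value greater than $D$, together with at most $tT$ items of value at most $d/t+1$.

*Proof.* By (2), $D>d/2-1$, so (B) gives $T\le2s$. Since $n>2d$,
$$r(j)\le\tfrac12\qquad(j\ge d/3+1). \tag{7}$$
Hence $a_{D+1}\ge T/2\ge T-s$.

Set aside $T-s$ items of value $D+1$. Put the other $s$ items of value greater than $D$ into distinct long bins. Then add the $T-s\le s$ items set aside to distinct long bins. No sum exceeds $D+d$.

Complete each bin with values that are as equal as possible. Their average is at most $d/t$ in a bin that held one item, and at most $(d/2)/(t-1)\le d/t$ in a bin that held two. Finally, $d/t+1\le D$, so these items are available. ∎

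### Nearly Gaussian multiplicities

Let $\varphi$ be the standard normal density. Given $\nu,\sigma,K$, put
$$W=\{j\in\mathbb Z:|j-\nu|\le K\sigma\},\qquad \varphi_j=\sigma^{-1}\varphi\big((j-\nu)/\sigma\big).$$

**Lemma 8.** There are absolute constants $\eta>0$ and $K_0$ with the following property, for each fixed $K\ge K_0$ and all sufficiently large $\sigma$.

Take blocks, each with some number $h\in\{3,4,5\}$ of slots and an integer target within 1 of $h\nu$. Suppose they have $B\ge\sigma^{10}$ slots in total. Take $B$ items with values in $W$, whose total value equals the total target. If their multiplicities satisfy $|b_j-B\varphi_j|\le\eta B\varphi_j$ for all $j\in W$, then they fill the blocks.

*Proof.* We first fill the blocks with approximately the right multiplicities, and then correct the error.

There are at most nine types $(h,w)$ of block, where $w$ is the target. For each type, give a tuple $\mathbf j\in W^h$ with sum $w$ probability proportional to
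$$\exp\Big(-\frac{h-1}{2h}\sum_i u_i^2\Big),\qquad u_i=(j_i-\nu)/\sigma.$$
This discretizes an exchangeable Gaussian vector with unit variances and sum zero, conditioned to lie in $[-K,K]^h$.

For the unconditioned vector, given that one coordinate equals $u\in[-K,K]$, the others have mean $-u/(h-1)$ and variance below 1. They all lie in $[-K,K]$ with probability at least $1-8e^{-K^2/8}$. Take $K_0\ge14$ large in terms of $\eta$. By convergence of Riemann sums, each discrete coordinate then equals $j$ with probability $(1\pm\eta)\varphi_j$, uniformly on $W$.

Assign tuples to the blocks of each type in these proportions, rounding up or down while preserving the number of blocks. The rounding errors total $O_K(\sigma^4)$. Let $e_j$ be $b_j$ minus the number of times $j$ is used. Then
$$\sum e_j=\sum je_j=0,\qquad |e_j|\le3\eta B\varphi_j.$$

Define the integer-valued function
$$F(j)=\sum_{i>j}(i-j)e_i=\sum_{i<j}(j-i)e_i.$$
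It vanishes at the endpoints of $W$ and outside $W$, and $F(j+1)-2F(j)+F(j-1)=e_j$. Using whichever sum runs away from $\nu$, we obtain for $j\in W$
$$F(j)=O(\eta B\sigma^2\varphi_j),\qquad F(j\pm1)-F(j)=O(\eta B\sigma\varphi_j).$$
These and the remaining implied constants in this proof are absolute.

Choose a type $(h,w)$ with at least $B/45$ blocks. Let $q=\lceil\sigma\rceil$. Let $\psi$ be the cubic B-spline: it is $C^2$, is supported on $[-2,2]$, and satisfies $\sum_{m\in\mathbb Z}\psi(y+m)=1$ for all $y$. On integer tuples with sum $w$, define
$$G(\mathbf j)=F(j_1)\prod_{i=2}^{h-1}\frac1q\,\psi\Big(\frac{j_i-(w-j_1)/(h-1)}q\Big).$$
For fixed $j_1$, these numbers sum to $F(j_1)$. Round them up or down to integers $\widetilde G(\mathbf j)$ with the same sums.

With $\mathbf v=(1,-1,0,\dots)$ and $\mathbf v'=(1,0,-1,\dots)$, all further coordinates being zero, put
$$\pi(\mathbf j)=\widetilde G(\mathbf j+\mathbf v)-\widetilde G(\mathbf j)-\widetilde G(\mathbf j+\mathbf v-\mathbf v')+\widetilde G(\mathbf j-\mathbf v').$$
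The first marginal of $\pi$ is $e$. Every other marginal is zero, because every other coordinate is unchanged by $\mathbf v$ or by $\mathbf v'$. So adding $\pi$ to the tuple counts of this type preserves the number of blocks and corrects all multiplicities.

It remains to check that the counts stay nonnegative. The product rule for differences gives
$$|\pi(\mathbf j)|=O(\eta B\varphi_{j_1}\sigma^{2-h})+O(1).$$
If $\pi(\mathbf j)\ne0$, then $j_1\in W$ and $u_i=-u_1/(h-1)+\delta_i$ for $i\ge2$, where $|\delta_i|\le7$ and $|\sum\delta_i|\le1/\sigma$. Hence $\mathbf j\in W^h$ and
$$\frac{h-1}{2h}\sum u_i^2=\frac{u_1^2}2+O(1).$$
The normalizing sum of our probabilities is $O(\sigma^{h-1})$. So $\mathbf j$ was assigned to at least $cB\varphi_{j_1}\sigma^{2-h}-1$ blocks, for an absolute $c>0$. If $\eta$ is a small absolute constant and $\sigma$ is large, this exceeds $|\pi(\mathbf j)|$. ∎

## 6. Proof of Theorem 2: bounded $d^2/n$

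Necessity follows from Section 2 and Lemma 5. For $n\ge d(d-1)$, sufficiency follows from (3) and Theorem 1.

It is therefore enough to consider a sequence of pairs satisfying (A), (B), $2d<n<d(d-1)$ and $d\to\infty$, and to construct cubes for all late terms of a subsequence. Put
$$\lambda=\frac{d^2}{2n}.$$
We may assume that $\lambda\to\lambda_0\in[1/2,\infty]$. This section treats $\lambda_0<\infty$.

Here $t\sim d/(2\lambda_0)$ and $M\sim tN$. For fixed $j$ we have $S(d,d-j)\sim d^{2j}/(2^jj!)$, so $a_j/a_0\to\lambda_0^j/j!$. By (4), $a_j/a_0\le(2\lambda)^j/j!$ for all $j$. Hence
$$\frac{a_j}M\to e^{-\lambda_0}\frac{\lambda_0^j}{j!}\quad(j\text{ fixed}),\qquad \sum_{j>\sqrt d}ja_j=o(N/d). \tag{8}$$

**Case 1: $D\le d/4$ or $s\ge T$.** Take as seeds the items of value greater than $\sqrt d$. Place them in distinct bins in nonincreasing order, using long bins first. No seed exceeds its target. This is clear if $s\ge T$. If $D\le d/4$, then $s\ge N/4$ by (2), so all seeds lie in long bins.

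Apply Lemma 6 to all $N$ bins, with $\ell_0=0$ and $L=\lceil(D+d)/(t+1)\rceil=O(1)$. Condition (F2) holds by (8), since $N\sqrt d=o(M)$. We check (F1) in three ranges.

- For $\ell=0$, it is an equality by (1).
- For $1\le\ell<D/t$, all capacities are positive. The left side is at most $\sum_j(j-\ell)a_j+o(M)$, and the right side is at least $\sum_j(j-\ell)a_j+a_0$.
- For $D/t\le\ell<L$, it follows from (A) if all seeds lie in long bins. Otherwise $s=o(N)$, so the left side is $o(M)$, while the right side is at least $a_{\ell+1}$.

The lemma brings every bin exactly to its target without exceeding its slots. By (1), all positive items have been used, and the 0s finish the packing.

**Case 2: $D>d/4$ and $s<T$.** By (8), Lemma 7 applies. It fills the long bins with $o(M)$ items, including all those of value greater than $D$. The remaining multiplicities still satisfy (8).

Apply Lemma 6 to the remaining items and the short bins. Again take as seeds the items of value greater than $\sqrt d$, and take $\ell_0=0$ and $L=\lceil D/t\rceil$. The checks of (F2) and of the first two ranges above are unchanged, and the third range is empty. This completes the packing.

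## 7. Proof of Theorem 2: $d^2/n\to\infty$

Now $\lambda\to\infty$ and $3\le t\le d$. The letter $c$ denotes positive constants.

### 7.1. Comparing the two tails

Put $x=d/n<1/2$. The usual occupancy formulas give
$$\mu:=\mathbb EJ=n(e^{-x}-1+x)+O(1),\qquad \sigma^2:=\operatorname{Var}J=ne^{-2x}(e^x-1-x)+O(1).$$
Thus $\mu\asymp\sigma^2\asymp\lambda$ and $\mu\le d/4+O(1)$. Up to $o(1)$, the ratio $\sigma^2/\mu$ equals $\int_0^1ve^{-xv}dv\big/\int_0^1ve^{xv}dv$. This decreases in $x$ and equals $0.513\ldots$ at $x=1/2$. So eventually
$$0.51\mu\le\sigma^2\le\mu. \tag{9}$$

We use three standard facts about sums of independent Bernoulli variables; see [11].

- The probabilities are log-concave.
- The local limit theorem holds: $\sup_j|\sigma p_j-\varphi((j-\mu)/\sigma)|=O(1/\sigma)$.
- If the mean is an integer, it is a mode. Its probability is therefore of order $1/(1+\sigma)$.

Let $H(u)=(1+u)\log(1+u)-u$ and $Q(y)=\sigma^2H(y/\sigma^2)$. Note that $Q(y)\ge cy$ for $y\ge\sigma^2/3$, and that $Q(K\sigma)\to K^2/2$ for fixed $K$.

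**Lemma 9.** If $0\le i\le\mu+\sigma^2$ and $|j-\mu|\ge2|i-\mu|-O(1)$, then
$$a_j=O\big(e^{-cQ(|j-\mu|)}a_i\big).$$

*Proof.* Let $I(y)=\sup_\xi(\xi y-\log\mathbb Ee^{\xi J})$. Let $\sigma_y^2$ be the variance of the exponential tilt of $J$ with mean $y$, taken to be zero at $y=0$ and $y=d-1$. The tilt is again a Bernoulli sum, so
$$p_j\asymp e^{-I(j)}/(1+\sigma_j),\qquad I''(y)=1/\sigma_y^2.$$
The third cumulant of a Bernoulli sum is at most its variance in absolute value. Hence $|\sigma_y^2-\sigma^2|\le|y-\mu|$. Integrating twice gives
$$I(\mu\pm y)\ge Q(y),\qquad\text{and}\qquad I(\mu\pm y)\le\sigma^2H(-y/\sigma^2)\le y^2/\sigma^2\ \text{ for } 0\le y\le\sigma^2.$$
Here we used that $H(u)/u^2$ is decreasing and $H(-1)=1$.

We claim that $I(i)\le0.99\,Q(2y)$, where $y=|i-\mu|$. For $y\le\sigma^2$ this follows from $Q(2y)\ge H(2)y^2/\sigma^2$ and $H(2)>1.29$.

Otherwise $i=\mu-y$ with $\sigma^2\le y\le\mu$. By convexity, $Q(2y)$ is at least its tangent
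$$\tau(y)=H(2)\sigma^2+2(y-\sigma^2)\log3.$$
As $I$ is convex, it suffices to check $I(\mu-y)\le0.99\,\tau(y)$ at the two endpoints. The endpoint $y=\sigma^2$ has been done. For $y=\mu$, use $\mu\ge(1-x/3)\lambda-O(1)$ and $\sigma^2\le(1-3x/4)\lambda+O(1)$ to get
$$\tau(\mu)=2\mu\log3-(2-\log3)\sigma^2\ge1.26\lambda.$$
On the other hand,
$$I(0)=-\log\frac{(n)_d}{n^d}\le n\big(x+(1-x)\log(1-x)\big)\le1.23\lambda.$$
This proves the claim.

With $w=|j-\mu|$, it follows that
$$I(j)-I(i)\ge Q(w)-0.99\,Q(w+O(1))\ge0.005\,Q(w)-O(1).$$
The remaining factor in $a_j/a_i$ is of order $(1+\sigma_i)(d-i)/((1+\sigma_j)(d-j))$. It is $O(1)$ if $w\le\sigma^2/2$. Otherwise it is $O(w^2)$, which is absorbed because $Q(w)\ge cw$. ∎

### 7.2. Consequences of (A)

Put $\nu=D/t$, $\kappa=(D+d)/(t+1)$, $L=\lceil\kappa\rceil$ and $j_*=\lceil0.9\kappa\rceil$. By (3), $D\le9d/16$. Therefore $\lambda\le\kappa\le d/2$ and $\kappa\ge2\nu$. In particular, (A) applies at $L-1$ and at $L-2$.

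Since $d-\kappa=n/(t+1)$, we have
$$r(\kappa+O(1))\sim\frac n{2t(D+d)}\le\frac d{2(D+d)}. \tag{10}$$
Also $r(0.9\kappa)\le(1.1/0.9)^2r(\kappa)\le3/4$ eventually. As $C_{L-2}\ge t+1$, condition (A) and (4) give
$$(t+1)s=O(a_{L-2}),\qquad a_{L-2}=O(e^{-c\lambda}a_{j_*}). \tag{11}$$
Thus $\theta=O(e^{-c\lambda})$, and $D\ge(1/2-o(1))d$ by (2). The bound in (10) is therefore at most $1/3+o(1)$. So eventually
$$a_{j+1}\le a_j/2,\qquad \sum_{i\ge1}i\,a_{j+i}\le a_j\qquad(j\ge L-2). \tag{12}$$

By (1), the mean value of an item is $(D+d\theta)/(t+\theta)=\nu+o(1)$. It also equals $\mathbb E[J/(d-J)]\big/\mathbb E[1/(d-J)]$. This differs from $\mu$ by
$$\frac{\mathbb E[(J-\mu)^2/(d-J)]}{(d-\mu)\,\mathbb E[1/(d-J)]}\le\frac{2\sigma^2}d+d^2\,\mathbb P(J>d/2)=O(1),$$
by the inequalities of Jensen and Hoeffding. Hence $\nu=\mu+O(1)$. For fixed $K$, in the notation of Lemma 8, the local limit theorem now gives
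$$a_j=(1+o(1))M\varphi_j\qquad\text{uniformly for }j\in W. \tag{13}$$

### 7.3. The long bins

We fill the long bins so that

$(\ast)$ all items of value greater than $D$ are used, and only $o(a_i)$ items of value $i$ are used, uniformly for $0\le i\le1.6\mu$.

**Case $s<T$.** By (7), $T\le e^{-cd}a_{\lfloor d/3\rfloor+1}$. By Lemma 9 with $i=0$, also $T\le e^{-cd}a_0$. By log-concavity of $p_j$, after decreasing $c$ we have $T\le e^{-cd}a_i$ for all $0\le i\le d/3+1$. So Lemma 7 applies and gives $(\ast)$.

**Case $s\ge T$.** Take the $s$ largest items as seeds of the long bins. They include all items of value greater than $D$. By (A) at $L-1$, they all have value at least $L$.

Apply Lemma 6 to the long bins, with $\ell_0=L-2$. Condition (F1) follows from (A). Condition (F2) follows from (12), because $s(Y-\ell-1)\le\sum_{i\ge1}i\,a_{\ell+1+i}$.

Complete each bin satisfying (β) with items of value $L-2$. The completed bin has mean $\kappa>L-1$, so it receives at most $\sum(j-L+1)_+$ such items, summed over its contents. By (12), these bins need at most $a_{L-1}$ such items in total.

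Every other long bin holds only a seed $z$, with $z\ge L-2+C_{L-2}\ge L+t-1$. Then $D<D+d-z\le t(L-2)$. Complete the bin with $t$ values that are as equal as possible. These lie in $[\lfloor\nu\rfloor,L-2]$. By (12), these bins need at most $t\sum_{j\ge L+t-1}a_j\le a_{L-1}$ further items.

So the completions need at most $2a_{L-1}\le a_{L-2}$ items, all with values in $[\lfloor\nu\rfloor,L-2]$. No item of value at most $L-2$ was used earlier. For $j_*\le i\le L-2$ we have $a_i\ge a_{L-2}$. For $\lfloor\nu\rfloor\le i\le j_*$, log-concavity and the local limit theorem give $a_i\ge ca_{j_*}$, so $a_{L-2}=o(a_i)$ by (11). Thus the required items are available. Since $j_*>1.6\mu$, property $(\ast)$ holds.

### 7.4. The short bins

There remain $(1-o(1))M$ items, all of value at most $D$. Put $\varepsilon=\min(\eta/2,1/10)$, and fix a large $K\ge K_0$, to be specified below. Call a remaining item an *outlier* if its value is not in $W$. We place the outliers first, and then apply Lemma 8.

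Give slot $m$ of each short bin the nominal value $\lfloor m\nu\rfloor-\lfloor(m-1)\nu\rfloor$. A *block* is an interval of slots, and its target is the sum of their nominal values. A block of length $h$ has target within 1 of $h\nu$, and a whole bin has target $D$.

Put $g(j)=\max\{3,\lceil2j/\nu\rceil\}$. Let $h(j)=g(j)$ if $2g(j)\le t$, and let $h(j)=t$ otherwise. Then $3\le h(j)<2g(j)$.

Repeatedly take an unused outlier whose value $j$ is farthest from $\nu$, and give it a new block of length $h(j)$. Fill the other slots of this block with *partners*, whose values are as equal as possible. The target is at least $j$, so a partner has a value $i$ with
$$i\ge0,\qquad \Big|i-\nu+\frac{j-\nu}{h(j)-1}\Big|<2. \tag{14}$$
In particular, $i\le3\nu/2+2$ and $|i-\nu|\le|j-\nu|/2+2$. By (9), Lemma 9 applies to $i$ and $j$.

*There are enough partners.* Let $U_i$ be the sum of $h(j)a_j$ over the values $j\in[0,D]\setminus W$ that satisfy (14). This bounds the demand for partners of value $i$.

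For $j\le3\nu/2$, the length $h(j)$ is a fixed number at most 5. So only $O(1)$ such values $j$ occur in $U_i$, and by Lemma 9 they contribute $O(e^{-cK^2})a_i$. The values $j>3\nu/2$ contribute at most $\sum_{j>3\nu/2}O(je^{-cj})a_i=o(a_i)$. The constants do not depend on $K$. So we can fix $K$ such that eventually $U_i\le\varepsilon a_i$ for all $i$.

A partner is strictly closer to $\nu$ than its outlier. Hence, when a partner of value $i$ is requested, no item of value $i$ has yet been processed as an outlier. By $(\ast)$, the partner is available.

*There are enough blocks.* Their total length is at most $\sum_iU_i\le\varepsilon M$. Give each block of length $t$ its own bin. Lay the other blocks consecutively from the start of a bin, opening a new bin whenever the next block would pass position $t/2$. Any two successive bins of this kind use more than $t/2$ slots together. So at most $4\varepsilon M/t+1<N-s$ bins are needed.

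Every bin is now full or ends in at least three free slots. Cut the free intervals into blocks of lengths 3, 4 and 5, and let $B$ be the number of free slots. Then $(1-\varepsilon-o(1))M\le B\le M$, and $B\ge\sigma^{10}$.

The unused items have values in $W$. By (1), their number and total value match these blocks. By (13), $(\ast)$ and the bound on $U_i$, their multiplicities are $(1\pm2\varepsilon)B\varphi_j$. Lemma 8 completes the packing, and with it the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

The function $f(\lambda)=8\lambda e^{-\lambda}-(1+\lambda)^2$ is concave on $[0.5,\,0.66]$, positive at $0.5$ and negative at $0.66$. So it has a unique root $\lambda_*=0.645\ldots$ there.

Let $d\to\infty$ with $\lambda\to\lambda_0\in[0.5,\,0.66]$. By (3), the condition $D\le d/2$ is necessary in this range, so assume it. The estimates (8) apply.

First we show that (B) holds.

- If $D=0$, then $T\le\sum_j ja_j=ds$.
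- If $1\le D\le d/4$, then $a_1/N\sim de^{-\lambda_0}/2$ and $e^{-\lambda_0}>1/2$, so $a_1>DN$. Hence $(D+1)T\le DN+ds-a_1\le ds$.
- If $D>d/4$, then $T=o(N/d)$ by (8), whereas $s\ge cN/d$ by (2).

Next, $(D+d)/(t+1)\le3\lambda_0+o(1)<2$, so (A) involves only $\ell=0$ and $\ell=1$. The case $\ell=0$ occurs only when $D=0$, and is then an equality. Since $D/t<1$, the case $\ell=1$ occurs exactly when $C_1>0$.

Pass to a subsequence with $\theta\to\theta_0\in[0,1/2]$. By (2), $D/d\to1/2-\theta_0$, and so
$$C_1/t\to\beta:=3\lambda_0-1-2\lambda_0\theta_0.$$
If $\beta\le0$, the inequality for $\ell=1$ is either absent or true: its left side is $o(M)$ and its right side is at least $a_2$. If $\beta>0$, then by dominated convergence its two sides, divided by $M$, tend to
$$\beta\theta_0\qquad\text{and}\qquad\lambda_0-1+e^{-\lambda_0}.$$
The maximum of $\beta\theta_0$ is $(3\lambda_0-1)^2/(8\lambda_0)$, attained at $\theta_0=(3\lambda_0-1)/(4\lambda_0)\in(0,1/2)$. Moreover,
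$$\lambda_0-1+e^{-\lambda_0}-\frac{(3\lambda_0-1)^2}{8\lambda_0}=\frac{f(\lambda_0)}{8\lambda_0}.$$

If $\lambda_0<\lambda_*$, then (A) eventually holds, and Theorem 2 gives a cube. Together with Theorem 1, this shows that $\limsup n_0(d)/d^2\le1/(2\lambda_*)$.

If $\lambda_*<\lambda_0\le0.66$, choose for each $d$ an order $n=d^2/(2\lambda_0)+O(d)$ whose residue makes $\theta$ tend to the maximizing value. Then eventually $D\le d/2$ while (A) fails. Hence $\liminf n_0(d)/d^2\ge1/(2\lambda_*)$. ∎

## References

1. A. Bahmanian, Symmetric layer-rainbow colorations of cubes, *SIAM J. Discrete Math.* 37 (2023), 2617–2625.
2. A. Bahmanian, Extending symmetric layer-rainbow Latin cubes, arXiv:2609.09621.
3. A. Bahmanian, Connected fair detachments of hypergraphs II, arXiv:2610.07287.
4. Zs. Baranyai, On the factorization of the complete uniform hypergraph, in *Infinite and Finite Sets*, Colloq. Math. Soc. János Bolyai 10 (1975), 91–108.
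5. A. E. Brouwer and R. Tijdeman, On the edge-colouring problem for unions of complete uniform hypergraphs, *Discrete Math.* 34 (1981).
6. P. Embrechts and G. Puccetti, Bounds for functions of dependent risks, *Finance Stoch.* 10 (2006).
7. P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
8. G. Gao and M. Li, On non-uniform Baranyai factorizations, arXiv:2610.24695.
9. J. He, H. Huang and J. Ma, A non-uniform extension of Baranyai's theorem, arXiv:2207.00277.
10. Jiang, Sun and Zhang, A note on the 1-factorization of non-uniform complete hypergraph, as cited in [8].
11. J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, *J. Combin. Theory Ser. A* 77 (1997).
12. V. A. Vatutin and V. G. Mikhailov, Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles, *Theory Probab. Appl.* 27 (1982).
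13. B. Wang and R. Wang, The complete mixability and convex minimization problems with monotone marginal densities, *J. Multivariate Anal.* 102 (2011).
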